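# Polynomial structures on the algebraic K-theory of Waldhausen ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the K-theory space of arbitrary Waldhausen ∞-categories from multilinear functors to polynomial laws, and characterize the extension by a universal property. For pointed ∞-categories with finite colimits, we do the same for all functors of finite degree. This removes the stability hypothesis from a theorem of Barwick, Glasman, Mathew and Nikolaus. We also show by a counterexample that Barwick's multiplicativity theorem needs the pushout-product axiom, and we prove it with that axiom.

## 1. Introduction

"Category" means ∞-category, and "unique" means unique up to a contractible choice. Let $\mathrm{Wald}$ be the category of small Waldhausen categories and exact functors. Let $\mathrm{Rex}\subset\mathrm{Wald}$ be the full subcategory of pointed categories with finite colimits, with all maps as cofibrations. The category $\mathcal S$ of spaces is taken in a universe in which $\mathrm{Wald}$ is small. We write $\iota C$ for the space of objects of $C$.

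Let $\mathrm{Cof}(C)$ be the category of cofibrations $X\rightarrowtail Y$ in $C$, with its usual Waldhausen structure: a map to $X'\rightarrowtail Y'$ is a cofibration if $X\to X'$ and $X'\cup_XY\to Y'$ are. Consider the exact functors
$$r:\mathrm{Cof}(C)\to C\times C,\quad (X\rightarrowtail Y)\mapsto(X,Y/X),$$
$$\sigma:C\times C\to C\times C,\quad (X,Y)\mapsto(X,X\vee Y).$$
The functor $r$ has the section $i(X,Z)=(X\rightarrowtail X\vee Z)$.

A functor from $\mathrm{Wald}$ or $\mathrm{Rex}$ to $\mathcal S$ is **additive** if it preserves finite products and inverts every $r$ and $\sigma$. The inclusion of the additive functors has a left adjoint $L$, called additivization. We have $L\iota=K$ (Lemma 2.1).

### Previous results

Barwick [Ba15, Theorems 3.6 and 3.13] states that additivization preserves lax symmetric monoidal structures, and that $K$ is the initial additive multiplicative theory. The operations in his operad $\mathrm{Wald}^{\otimes}$ are the functors that are exact in each variable separately.

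Blumberg, Gepner and Tabuada [BGT] proved initiality for idempotent-complete stable categories. There are multiplicative results for exact categories [NW], for exact categories with genuine duality [HSV], and for $G$-stable categories with norms [HR]. For ordinary Waldhausen categories, $K$ is a multifunctor when the operations satisfy a cubical cofibrancy condition [BM, Za].

The strongest general nonlinear functoriality I know of is [BGMN, Theorem 1.1]. It says that the K-theory space of idempotent-complete **stable** categories is functorial in all functors that are $n$-excisive for some $n$. It is applied in [EH] and reproved in [HR].

The authors of [BGMN] point out that Segal's operations [Se] come from non-additive categories and cannot be obtained from their theorem. Particular operations outside the stable setting have been constructed individually [Se, Wa82, Gr, GS].

### New results

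Call $B:C_1\times\dots\times C_n\to D$ **multi-exact** if it is exact in each variable and, for all cofibrations $f_1,\dots,f_n$, the cube $B(f_1,\dots,f_n)$ is cofibrant (§2.1). For $n=2$ this is the pushout-product axiom. These functors form a suboperad $\mathrm{Wald}^{\square}\subset\mathrm{Wald}^{\otimes}$.

A **polynomial law** $C\to D$ is a functor together with compatible extensions to multifiltered objects, which multiply weights by a bounded factor (Definition 4.1). Multi-exact functors, equivariant power operations, and symmetric and exterior powers are examples.

**Theorem A.** *Waldhausen categories and polynomial laws form a category $\mathrm{Wald}^{\rm poly}$ with finite products. There is an operad map $\mathrm{Wald}^{\square}\to(\mathrm{Wald}^{\rm poly})^\times$ whose underlying functor preserves finite products. Moreover:*

1. *For every finite-product-preserving $\phi:\mathrm{Wald}^{\rm poly}\to\mathcal S$, the map $\phi|_{\rm Wald}\to L(\phi|_{\rm Wald})$ extends uniquely to a map $\phi\to\phi^{\rm add}$ of functors on $\mathrm{Wald}^{\rm poly}$.*
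2. *The construction $\phi\mapsto\phi^{\rm add}$ is left adjoint to the inclusion of the functors with additive restriction.*
3. *$K$ extends to $\mathrm{Wald}^{\rm poly}$, and the extension is the initial functor with additive restriction.*

For categories with finite colimits, no extra structure on the functors is needed. Say that a functor has **degree $\le n$** if it carries strongly cocartesian $(n+1)$-cubes to cocartesian cubes.

**Theorem B.** *Pointed categories with finite colimits and functors of finite degree form a category $\mathrm{Rex}^{\rm poly}$. Statements (1)–(3) of Theorem A hold for $\mathrm{Rex}\to\mathrm{Rex}^{\rm poly}$.*

Between stable categories, degree $\le n$ means $n$-excisive. So Theorem B contains [BGMN, Theorem 1.1], which our proof does not use.

The last theorem explains why Theorem A involves $\mathrm{Wald}^{\square}$.

**Theorem C.**

1. *For every operad map $\phi:\mathrm{Wald}^{\square}\to\mathcal S^\times$, the map $\phi\to L\phi$ refines uniquely to a morphism of operad maps. This gives a left adjoint to the inclusion of the additive ones, and $K$ is initial among these.*
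2. *The functor $K:\mathrm{Wald}\to\mathcal S$ has no extension to an operad map $\mathrm{Wald}^{\otimes}\to\mathcal S^\times$.*

Thus the main theorem of [Ba15] is false as stated, and C(1) is its corrected form. Its applications to categories in which every map is a cofibration are unaffected.

The reduction to corepresentable functors in §2.3 follows the strategy of [BGMN]. The use of finite resolutions and nilpotent difference operators goes back to work on $K_0$ by Dold [Do], Passi and Joukhovitski; see [BGMN, §3]. Our definition of a law is modelled on Roby's [Ro] and on the filtrations used by Grayson [Gr].

## 2. Preliminaries

### 2.1. Diagrams

Let $P$ be a poset in which each $P_{\le p}$ is finite, and let $X$ be a $P$-diagram in a category with finite colimits. For a finite down-set $U\subset P$, put $X(U)=\operatorname{colim}_UX$. The *latching map* at $p$ is $\ell_p:X(P_{<p})\to X_p$. The *support* of $X$ is the set of $p$ for which $\ell_p$ is not an equivalence.

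Adding one element at a time gives the first fact below, and the second follows from it.

**(D1)** For finite down-sets $U\subset U'$, the map $X(U)\to X(U')$ is a composite of cobase changes of the $\ell_p$ with $p\in U'\setminus U$.

**(D2)** Let $v:P\to P'$ be monotone, with finite preimages of finite down-sets. The latching map at $q$ of the left Kan extension $v_!X$ is $X(v^{-1}P'_{<q})\to X(v^{-1}P'_{\le q})$. Hence $\operatorname{supp}v_!X\subset v(\operatorname{supp}X)$.

For $C\in\mathrm{Wald}$, let $\widehat C$ be the category of presheaves of small spaces that send $0$ to a point and pushouts along cofibrations to pullbacks. It is pointed and presentable, and it contains $C$ as a full subcategory. Colimit-preserving functors out of $\widehat C$ correspond to functors out of $C$ that preserve the initial object and pushouts along cofibrations [HTT, 5.3.6.2].

A diagram in $\widehat C$ is *cofibrant* if all its latching maps are cofibrations of $C$. The maps in (D1) are then cofibrations of $C$, and $v_!X$ is cofibrant. The colimits involved are built from pushouts along cofibrations, so cofibrancy is intrinsic to $C$.

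A separately exact functor $B$ extends to a functor $\prod\widehat C_a\to\widehat D$ preserving colimits in each variable. So the latching maps of the diagram $B(X_1,\dots,X_n)$ on $\prod P_a$ are the pushout products of those of the $X_a$. This gives:

**(D3)** If $B$ is multi-exact and the $X_a$ are cofibrant, then $B(X_1,\dots,X_n)$ is cofibrant, with support in $\prod\operatorname{supp}X_a$.

In particular, multi-exact functors are closed under composition.

### 2.2. Additivization

Let $W$ be $\mathrm{Wald}$ or $\mathrm{Rex}$, and put $h_C=\mathrm{Map}_W(C,-)$. The additive functors are the local objects for the maps
$$\emptyset\to h_0,\qquad h_C\sqcup h_D\to h_{C\times D},\qquad r^*,\qquad\sigma^*.\tag{1}$$

We use the following facts from [Ba16, §§4, 7, 10]. The category $\mathrm{Wald}$ is compactly generated and semiadditive. Its filtered colimits are computed on underlying pairs. The functor $K=\Omega|\iota S_\bullet(-)|$ is the additivization of $\iota$ among *finitary* functors, meaning those that preserve filtered colimits.

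**Lemma 2.1.** *On finitary functors, $L$ agrees with Barwick's additivization. Also, $L$ commutes with restriction from $\mathrm{Wald}$ to $\mathrm{Rex}$. In particular, $L\iota=K$ on both.*

*Proof.* Give $\mathrm{Ar}(D)=\mathrm{Fun}([1],D)$ the objectwise cofibrations. Then $\mathrm{Cof}$ is left adjoint to $\mathrm{Ar}$. Indeed, an exact $\Phi:\mathrm{Cof}(C)\to D$ gives the transformation $\Phi(0\rightarrowtail X)\to\Phi(X=X)$. Conversely, a transformation $a\to b$ of exact functors gives the exact functor $(X\rightarrowtail Y)\mapsto bX\cup_{aX}aY$. These constructions are inverse because $(X\rightarrowtail Y)$ is the pushout of
$$(X=X)\leftarrow(0\rightarrowtail X)\rightarrowtail(0\rightarrowtail Y).$$

Since $\mathrm{Ar}$ is finitary, $\mathrm{Cof}$ preserves compact objects as well as filtered colimits. The same holds for finite products. Hence Barwick's additivization is the localization of finitary functors at the maps (1) with $C,D$ compact. Its unit is therefore an $L$-equivalence with additive target.

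The inclusion $\mathrm{Rex}\subset\mathrm{Wald}$ has a left adjoint, which closes $C$ under finite colimits in $\widehat C$. This adjoint preserves finite products, because they are coproducts. It commutes with $\mathrm{Cof}$, because $\mathrm{Ar}$ preserves $\mathrm{Rex}$. So restriction carries the maps (1) to maps of the same form. It also preserves colimits and additive functors, so it commutes with $L$. ∎

If $\chi$ is additive, the operation $\vee$ makes each $\pi_0\mathrm{Map}(\psi,\chi)$ an abelian group.

**Lemma 2.2.** *Let $T:W\to W$ be a functor and $T\to\mathrm{Cof}$ a natural transformation. Write $e',e,e'':T\to\mathrm{id}$ for its source, target and cofibre. If $\chi$ is additive, then $\chi(e)=\chi(e')+\chi(e'')$ in $\pi_0\mathrm{Map}(\chi T,\chi)$.*

*Proof.* The natural equivalence $\chi(r)$ has the section $\chi(i)$, so $\chi(ir)\simeq\mathrm{id}$. The target of $ir(X\rightarrowtail Y)$ is $X\vee Y/X$. ∎

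### 2.3. Lifting a localization

**Lemma 2.3.** *Let $\rho:\mathcal A\to\mathcal B$ be a conservative functor between presentable categories that preserves sifted colimits and has a left adjoint $\lambda$. Let $L$ be the localization of $\mathcal B$ at a set of maps $\Sigma$. Suppose that $\rho\lambda(\mathrm{id}_b\sqcup s)$ is an $L$-equivalence for all $s\in\Sigma$ and all $b$ in a class generating $\mathcal B$ under sifted colimits.*

*Then, for $\phi\in\mathcal A$, the localization $\phi\to\phi'$ at $\lambda\Sigma$ is the unique lift of $\rho\phi\to L\rho\phi$ with source $\phi$.*

*Proof.* Let $\mathcal V$ be the class of maps $a$ such that $\rho(\mathrm{id}_x\sqcup a)$ is an $L$-equivalence for every $x\in\mathcal A$. This class contains the identities and satisfies two-out-of-three. It is closed under sifted colimits and finite coproducts of arrows, hence under all colimits of arrows. It is therefore strongly saturated.

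The functor $\rho$ is monadic, so every $x$ is a geometric realization of free objects [HA, §4.7.3]. The hypothesis thus gives $\lambda\Sigma\subset\mathcal V$. Consequently $\rho\phi\to\rho\phi'$ is an $L$-equivalence.

By adjunction, an object is $\lambda\Sigma$-local exactly when its image under $\rho$ is $\Sigma$-local. So $\rho\phi'=L\rho\phi$. Any other lift has local target, so it receives a unique map from $\phi'$ under $\phi$. That map is an equivalence because $\rho$ is conservative. ∎

Write $\mathrm{Fun}^\times$ for finite-product-preserving functors. Call a functor $\Psi:W^{\rm op}\to\mathrm{Fun}^\times(W,\mathcal S)$ **good** if $C\mapsto L\Psi_C$ inverts all the maps $\mathrm{id}_E\times r$ and $\mathrm{id}_E\times\sigma$.

**Corollary 2.4.** *Let $j:W\to\mathcal P$ be essentially surjective and preserve finite products. Suppose that $C\mapsto\mathrm{Map}_{\mathcal P}(jC,j-)$ is a filtered colimit of good functors. Then statements (1) and (2) of Theorem A hold for $j$. If also $\mathrm{Map}_{\mathcal P}(j0,j-)\simeq\iota$, then (3) holds.*

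*Proof.* Apply Lemma 2.3 to the restriction $\mathrm{Fun}^\times(\mathcal P,\mathcal S)\to\mathrm{Fun}^\times(W,\mathcal S)$, with $\Sigma$ the set of maps $r^*$ and $\sigma^*$. Sifted colimits in these categories are computed objectwise. The $h_E$ generate the target under sifted colimits, and the coproduct of $h_E$ and $h_C$ there is $h_{E\times C}$ [HTT, §5.5.8]. Since $\rho\lambda h_C=\mathrm{Map}_{\mathcal P}(jC,j-)$, goodness gives the hypothesis of the lemma.

For (3), the functor $\mathrm{Map}_{\mathcal P}(j0,-)$ is initial in $\mathrm{Fun}^\times(\mathcal P,\mathcal S)$, and left adjoints preserve initial objects. ∎

### 2.4. Checking goodness

Fix $\Psi$ and $C$. Put $\psi=\Psi_C$, and let $\eta:\psi\to\chi=L\psi$ be the unit. An exact functor $f:C\to C$ defines an element $\langle f\rangle=L(f^*)$ of the ring
$$\pi_0\mathrm{Map}(\chi,\chi)\cong\pi_0\mathrm{Map}(\psi,\chi).$$
We have $\langle ff'\rangle=\langle f'\rangle\langle f\rangle$. In general $\langle f\vee f'\rangle\ne\langle f\rangle+\langle f'\rangle$.

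Since $ri=\mathrm{id}$, the functor $\Psi$ is good if the following hold for all $E$ and $C_0$.

**(G1)** For $C=E\times\mathrm{Cof}(C_0)$, we have $\langle\mathrm{id}_E\times ir\rangle=1$.

**(G2)** For $C=E\times C_0\times C_0$, the element $\langle\mathrm{id}_E\times\sigma\rangle$ is a unit.

In (G2) we write $\mathrm{id}_E\times\sigma=\mathrm{id}\vee\nu$, where $\nu(A,X,Y)=(0,0,X)$. Note that $\nu^2=0$.

**Lemma 2.5.** *Let $T:W\to W$ be a functor. Suppose given natural transformations $\theta:\psi\to\psi T$ and $e_1,\dots,e_m:T\to\mathrm{id}$, with $\psi(e_a)\theta\simeq f_a^*$. Then every integral linear relation among the $\chi(e_a)$ also holds among the $\langle f_a\rangle$.*

*Proof.* We have $\eta f_a^*\simeq\chi(e_a)\circ(\eta T)\circ\theta$. Precomposition with $(\eta T)\circ\theta$ is a group homomorphism. ∎

## 3. Proof of Theorem B

A cube indexed by the subsets of a finite set $S$ is strongly cocartesian exactly when it is supported on subsets of size $\le1$. A cube that is a map between two cocartesian cubes is cocartesian. So $F$ has degree $\le n$ exactly when it sends strongly cocartesian cubes of all dimensions to cubes supported on subsets of size $\le n$.

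**Lemma 3.1.**

1. *If $F$ has degree $\le m$ and $G$ has degree $\le n$, then $GF$ has degree $\le mn$.*
2. *If $B:C^n\to D$ preserves pushouts in each variable, then its diagonal has degree $\le n$.*

*Proof.* Let $X$ be a strongly cocartesian $S$-cube. We use that $\delta^*=v_!$ whenever $v$ is left adjoint to $\delta$.

(1) Let $\mathcal O$ be the poset of down-sets in $\{I\subset S:|I|\le m\}$. Define a diagram on $\mathcal O$ by $Z(U)=G((FX)(U))$.

Let $M$ be the set of maximal elements of $U$. The cube
$$M'\longmapsto(FX)\big((U\setminus M)\cup M'\big),\qquad M'\subset M,$$
is strongly cocartesian by (D1). The down-sets indexing its non-terminal vertices are cofinal in $\mathcal O_{<U}$, because their inclusion has the left adjoint $U'\mapsto U'\cup(U\setminus M)$. So $Z$ is supported on down-sets with at most $n$ maximal elements.

The map $\delta(I)=\{I'\subset I:|I'|\le m\}$ has the left adjoint $v(U)=\bigcup U$. Since $FX$ is supported in sizes $\le m$, we have $GFX=\delta^*Z=v_!Z$. By (D2), this is supported in sizes $\le mn$.

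(2) The diagram $B(X_{I_1},\dots,X_{I_n})$ is supported on tuples with all $|I_a|\le1$. The diagonal $2^S\to(2^S)^n$ has union as its left adjoint. Apply (D2). ∎

Thus $\mathrm{Rex}^{\rm poly}$ is a category. The functor $\mathrm{Rex}\to\mathrm{Rex}^{\rm poly}$ preserves finite products, and $0$ corepresents $\iota$. Let $\Psi_C(D)$ be the space of functors $C\to D$ of degree $\le n$. By Corollary 2.4, it suffices to show that $\Psi$ is good for each $n$.

**Lemma 3.2.** *Let $a:f\to f'$ be a natural transformation of exact endofunctors of $C$. Then $\langle\operatorname{cofib}a\rangle$ depends only on $f$ and $f'$.*

*Proof.* We work in the category of exact endofunctors of $C$, where finite colimits are computed objectwise. Put $N=f'\vee f^{\vee n}$. Define maps $x_0,\dots,x_{n+1}:f\to N$ as follows: $x_0$ is given by $a$, the maps $x_1,\dots,x_n$ are the summand inclusions, and $x_{n+1}=0$.

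For $0\le p\le n$, let $N\to Q_{\{p\}}$ be the coequalizer of $x_p$ and $x_{p+1}$. These maps generate a strongly cocartesian $(n+1)$-cube $Q$.

The coequalizer of the inclusion $f\to N'\vee f$ and a map that factors through $N'$ is $N'$. Suppose that $I$ omits some index $q$. For $p\in I$ with $p<q$, taken in decreasing order, the $p$-th coequalizer cancels summand $p+1$. For $p\in I$ with $p>q$, taken in increasing order, it cancels summand $p$. Hence
$$Q_I\simeq f'\vee f^{\vee(n-|I|)}\qquad\text{for } I\subsetneq\{0,\dots,n\}.\tag{2}$$
At the terminal vertex, cancelling all $n$ summands leaves the coequalizer of $a$ and $0$. So $Q_{\rm top}\simeq\operatorname{cofib}a$.

Let $T(D)\in\mathrm{Rex}$ be the category of cocartesian $(n+1)$-cubes in $D$. If $F:C\to D$ has degree $\le n$, then $X\mapsto(FQ_IX)_I$ is a functor $C\to T(D)$ of degree $\le n$. This defines $\theta:\psi\to\psi T$ with $\psi(\mathrm{ev}_I)\theta=Q_I^*$.

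For a down-set $U$ of the cube, let $e_U:T\to\mathrm{id}$ be the colimit over $U$. If $U'=U\sqcup\{I\}$ is also a down-set, then (D1) and Lemma 2.2 give
$$\chi(e_{U'})-\chi(e_U)=\chi(\mathrm{ev}_I)-\chi(e_{\{I'\subsetneq I\}}).$$
By induction on $|U|$, each $\chi(e_U)$ is an integral combination of the $\chi(\mathrm{ev}_I)$ with $I\in U$. The coefficients depend only on $U$.

Take $U$ to be the set of proper subsets, so that $e_U=\mathrm{ev}_{\rm top}$. Lemma 2.5 now expresses $\langle\operatorname{cofib}a\rangle$ as a fixed combination of the $\langle Q_I\rangle$ with $I$ proper. By (2), these do not depend on $a$. ∎

Write $f\approx f'$ if $\langle f\vee h\rangle=\langle f'\vee h\rangle$ for every exact $h:C\to C$. This equivalence relation is compatible with $\vee$. Apply Lemma 3.2 to the map $f\to f'\vee h$ given by $a$, and to the zero map. We get
$$\operatorname{cofib}a\approx f'\vee\Sigma f.$$
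For $a=\mathrm{id}$ this says $f\vee\Sigma f\approx0$. Hence, for any $a$,
$$f\vee\operatorname{cofib}a\approx f'.$$

For (G1), take $a$ to be $(A,X=X)\to(A,X\to Y)$. Then $f'=\mathrm{id}$ and $f\vee\operatorname{cofib}a=\mathrm{id}_E\times ir$.

For (G2), both composites of $\mathrm{id}\vee\nu$ with $\mathrm{id}\vee\Sigma\nu$ are equivalent to $\mathrm{id}\vee\nu\vee\Sigma\nu$, and this is $\approx\mathrm{id}$.

This proves Theorem B. ∎

## 4. Polynomial laws and the proof of Theorem A

General Waldhausen categories lack the coequalizers and suspensions used in §3. We use filtrations instead.

### 4.1. Multifiltered objects

Let $\mathrm{Fil}^kC$ be the category of cofibrant diagrams $\mathbb N^k\to C$ with finite support. A map is a cofibration if it is cofibrant as a diagram on $\mathbb N^k\times[1]$.

This is the usual Reedy Waldhausen structure, with objectwise pushouts. Indeed, the relative latching maps of a cobase change or a composite are composites of cobase changes of the given ones. Their sources lie in $C$ by (D1) and induction.

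Latching maps on a product of posets can be formed one factor at a time. Therefore
$$\mathrm{Fil}^l\mathrm{Fil}^kC=\mathrm{Fil}^{l+k}C.\tag{3}$$

For $X\in\mathrm{Fil}^kC$, let $\mathrm{gr}_\alpha X$ be the cofibre of $\ell_\alpha$. For $J\subset\{1,\dots,k\}$, define the weight
$$w_J(X)=\max\Big\{\sum_{p\in J}\alpha_p:\alpha\in\operatorname{supp}X\Big\},\qquad\max\emptyset=0.$$

Let $\mathrm{Fil}^k_{\le n}C$ be the full Waldhausen subcategory of objects supported on $|\alpha|\le n$, where $|\alpha|=\sum_p\alpha_p$. For example, $\mathrm{Fil}^1_{\le1}C=\mathrm{Cof}(C)$.

A map of diagrams is an equivalence exactly when all its relative latching maps are. So if $J$ is the set of the last $k$ coordinates, (3) restricts to
$$\mathrm{Fil}^l(\mathrm{Fil}^k_{\le n}C)=\{X\in\mathrm{Fil}^{l+k}C:w_J(X)\le n\}.\tag{4}$$

The constant filtration is an exact functor $s:C\to\mathrm{Fil}^1C$. It has three exact retractions:
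$$uX=\operatorname{colim}X,\qquad gX=\bigvee_a\mathrm{gr}_aX,\qquad zX=X_0.\tag{5}$$
We now organize these coherently.

Let $M_k$ be the ordinary category obtained by freely adjoining a zero object to the poset $(\mathbb N^k,\ge)$. Write its nonzero objects as monomials $t^\alpha$. Multiplication of monomials is a strictly commutative monoidal structure. There are strict monoidal, zero-preserving functors $s:M_0\to M_1$ and $u,g,z:M_1\to M_0$:

- $s$ is the inclusion.
- $u$ sends each $t^a$ to $1$, and each nonzero morphism to the identity.
- $g$ sends each $t^a$ to $1$, and each morphism $t^a\to t^b$ with $a>b$ to zero.
- $z$ sends $t^a$ to $0$ for $a>0$.

Applying one of these to a single variable gives a functor between $M_k$ and $M_{k+1}$. Let $\Theta$ be the ordinary category with objects $k\ge0$ whose morphisms are the composites of these functors. Juxtaposition makes $\Theta$ monoidal, and $0$ is an initial object of $\Theta$.

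The free pointed presentable category on the pointed category $M_k$ is the category $A_k$ of $\mathbb N^k$-diagrams of pointed small spaces. With Day convolution, $k\mapsto A_k$ is a functor $\Theta\to\mathrm{CAlg}(\mathrm{Pr}^L_*)$. Moreover $A_l\otimes A_k\simeq A_{l+k}$, naturally in both variables [HA, §4.8.1].

So $\widehat C\otimes A_k=\mathrm{Fun}(\mathbb N^k,\widehat C)$ is functorial in $(k,C)$. The generators of $\Theta$ act in one coordinate by $s$ and by the formulas (5), as one checks on the generating objects $X\otimes t^\alpha$. By (3), they restrict to exact functors on multifiltered objects. We obtain a functor
$$\mathrm{Fil}^\bullet:\Theta\times\mathrm{Wald}\to\mathrm{Wald},$$
for which (3) is natural in $l$, $k$ and $C$.

### 4.2. Laws

**Definition 4.1.** A *polynomial law $F:C\to D$ of degree $\le n$* is a natural transformation $F_\bullet:\mathrm{Fil}^\bullet C\to\mathrm{Fil}^\bullet D$ of functors $\Theta\to\mathrm{Cat}_\infty$ such that
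$$w_J(F_kX)\le n\,w_J(X)\qquad\text{for all }k,\ J,\ X.$$
No exactness is required of the functors $F_k$.

Degree bounds multiply under composition. So the laws of finite degree form a category $\mathrm{Wald}^{\rm poly}$, whose mapping spaces are unions of components of the spaces of natural transformations. Exact functors give laws of degree $\le1$. The resulting functor $\mathrm{Wald}\to\mathrm{Wald}^{\rm poly}$ preserves finite products. Since $0$ is initial in $\Theta$, the space of laws $0\to D$ is $\iota D$.

Next we construct the operad map. The universal property of $\widehat C$, applied in each variable, makes $C\mapsto\widehat C$ an operad map from $\mathrm{Wald}^{\square}$ to $\mathrm{Pr}^L_*$. The functor $-\otimes A_k$ is lax symmetric monoidal, naturally in $k\in\Theta$.

Under the composite, an $n$-ary multi-exact functor $B$ acts as follows. It forms the diagram $B(X_1,\dots,X_n)$ and takes its left Kan extension along addition $(\mathbb N^k)^n\to\mathbb N^k$. By (D2) and (D3), if each $X_a$ lies in $\mathrm{Fil}^kC_a$, then the result lies in $\mathrm{Fil}^kD$ and is supported in $\sum_a\operatorname{supp}X_a$.

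So $B$ gives a law $\prod C_a\to D$ of degree $\le n$. Restricting to the full subcategories $\mathrm{Fil}^kC$ yields the operad map $\mathrm{Wald}^{\square}\to(\mathrm{Wald}^{\rm poly})^\times$.

### 4.3. Proof of Theorem A

Let $\Psi_C(D)$ be the space of laws $C\to D$ of degree $\le n$. By Corollary 2.4, it suffices to check (G1) and (G2) for each $n$.

Let $F:C\to D$ be such a law. By (3) and (4), the shifted transformation $F_{\bullet+k}$ restricts to a law
$$F^{(k)}:\mathrm{Fil}^k_{\le1}C\to\mathrm{Fil}^k_{\le n}D$$
of degree $\le n$. For $e:k\to0$ in $\Theta$, the naturality of $F$ along $\bullet+k\to\bullet$ gives $eF^{(k)}\simeq Fe$. Both constructions are natural in $F$ and $D$.

Put $T=\mathrm{Fil}^k_{\le n}$. Every exact functor $H:C\to\mathrm{Fil}^k_{\le1}C$ therefore gives a natural transformation
$$\theta:\psi\to\psi T,\quad F\mapsto F^{(k)}H,\qquad\text{with}\quad\psi(e)\theta\simeq(eH)^*.\tag{6}$$

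For a finite down-set $U\subset\mathbb N^k$, write $e_UX=X(U)$. For $U\subset U'$, the functor $X\mapsto(e_UX\rightarrowtail e_{U'}X)$ from $TD$ to $\mathrm{Cof}(D)$ is exact. This follows from (D1) applied to the poset $\mathbb N^k\times[1]$. Lemma 2.2 and induction give
$$\chi(e_U)=\sum_{\alpha\in U}\chi(\mathrm{gr}_\alpha)\quad\text{in }\pi_0\mathrm{Map}(\chi T,\chi).\tag{7}$$

**Proof of (G1).** Take $k=1$, and define $H:C\to\mathrm{Cof}(C)$ by
$$H(A,X\rightarrowtail Y)=\big[(A,X=X)\rightarrowtail(A,X\rightarrowtail Y)\big].\tag{8}$$
This functor preserves zero objects and pushouts along cofibrations. It sends a cofibration of $C$ to a map whose source component is a cofibration and whose relative latching map is
$$(A',X'\rightarrowtail X'\cup_XY)\to(A',X'\rightarrowtail Y').$$
The latter is also a cofibration, so $H$ is exact.

We have $uH=\mathrm{id}$ and $gH=\mathrm{id}_E\times ir$. By (7),
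$$\chi(u)=\sum_{a=0}^n\chi(\mathrm{gr}_a)=\chi(g).$$
Lemma 2.5 and (6) now give (G1).

**Proof of (G2).** Take $k=n+1$, and define an exact functor $H:C\to\mathrm{Fil}^k_{\le1}C$ by
$$H(X)=(X\otimes1)\vee\bigvee_{p=1}^{k}(\nu X\otimes t_p).$$
For $I\subset\{1,\dots,k\}$, let $\epsilon_I:k\to0$ apply $u$ to the coordinates in $I$ and $z$ to the others. Then
$$\epsilon_IH=\mathrm{id}\vee\nu^{\vee|I|}=(\mathrm{id}\vee\nu)^{|I|}.$$

On $T$, the map $\epsilon_I$ is $e_U$ for $U=\{\alpha:|\alpha|\le n,\ \alpha_p=0\text{ for }p\notin I\}$. By (7),
$$\sum_I(-1)^{|I|}\chi(\epsilon_I)=\sum_{|\alpha|\le n}\chi(\mathrm{gr}_\alpha)\sum_{I\supset\{p\,:\,\alpha_p\neq0\}}(-1)^{|I|}.$$
Each $\alpha$ here has a zero coordinate, since $|\alpha|<k$. So every inner sum vanishes. Lemma 2.5 and (6) give
$$\big(1-\langle\mathrm{id}\vee\nu\rangle\big)^{n+1}=0.$$
Hence $\langle\mathrm{id}\vee\nu\rangle$ is a unit. This proves Theorem A. ∎

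## 5. Proof of Theorem C(1)

Let $\mathcal A$ be the category of operad maps $\mathrm{Wald}^{\square}\to\mathcal S^\times$, and let $\rho:\mathcal A\to\mathrm{Fun}(\mathrm{Wald},\mathcal S)$ be the forgetful functor. The category $\mathcal A$ is presentable, and $\rho$ is conservative and preserves sifted colimits [HA, §3.2.3].

The left adjoint $\lambda$ is operadic left Kan extension [HA, §3.1.3], so
$$\rho\lambda(b)=\coprod_{n\ge0}(b*\dots*b)_{h\Sigma_n}.$$
Here the $n$-fold convolution preserves colimits in each variable. It sends $(h_{C_1},\dots,h_{C_n})$ to $\mathrm{Mul}(C_1,\dots,C_n;-)$, the space of multi-exact functors.

By Lemma 2.3, it suffices to show that convolution preserves $L$-equivalences in each variable. We may take the other variables to be corepresentable, and it is enough to treat the generating maps (1). So fix $C_2,\dots,C_n$ and put $\Psi_C=\mathrm{Mul}(C,C_2,\dots,C_n;-)$.

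Each $\Psi_C$ preserves finite products. Exactness in the first variable gives $\Psi_0=*$ and $\Psi_{C\times C'}=\Psi_C\times\Psi_{C'}$. The category $\mathrm{Fun}^\times(\mathrm{Wald},\mathcal S)$ is semiadditive, because $\mathrm{Wald}$ is. Hence $\emptyset\to\Psi_0$ and $\Psi_C\sqcup\Psi_{C'}\to\Psi_{C\times C'}$ are $L$-equivalences.

It also follows that $\langle f\vee f'\rangle=\langle f\rangle+\langle f'\rangle$ for this $\Psi$. So $\langle\mathrm{id}\vee\nu\rangle=1+\langle\nu\rangle$ with $\langle\nu\rangle^2=0$. This proves (G2).

For (G1), take $H$ as in (8), and put
$$\theta(B)(X,Y_2,\dots,Y_n)=B(HX,Y_2,\dots,Y_n)\in\mathrm{Cof}(D).$$
The functor $H$ sends cofibrations to cofibrant squares. So $\theta(B)$ is multi-exact by (D3). Exactness of $B$ in its first variable gives $\psi(u)\theta\simeq(uH)^*$ and $\psi(g)\theta\simeq(gH)^*$. Lemmas 2.2 and 2.5 give (G1).

Finally, the initial object $\lambda(\emptyset)$ of $\mathcal A$ has underlying functor $\iota$, the space of nullary operations. Its localization is initial among the additive objects of $\mathcal A$, and has underlying functor $K$. ∎

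**Remark.** The additivization statements in Theorems A, B and C(1) also hold with values in an ∞-topos. Write the topos as a left exact localization of a presheaf category. The localization functor and its right adjoint both preserve finite products. So each additivization is computed by additivizing objectwise in presheaves and then localizing.

## 6. Proof of Theorem C(2)

### A Waldhausen category of graphs

Let $D$ be the ordinary category of diagrams of finite pointed sets
$$G=(V\xleftarrow{\,s\,}E\xrightarrow{\,t\,}V').$$
We think of these as bipartite graphs. Call a levelwise injection $G\subset H$ a cofibration if **no edge of $H$ outside $G$ joins two non-base vertices of $G$**. Equivalently, each new edge has an endpoint that is new or is a base point.

This class contains the isomorphisms and the maps $0\to G$. It is closed under composition and under levelwise cobase change. So $D$ is a Waldhausen category.

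Let $C$ be the category of maps $p:P\to Q$ of finite pointed sets, with the levelwise injections as cofibrations. Define $B:C\times D\to D$ by
$$B(p,G)=\big(Q\wedge V\xleftarrow{\,p\wedge s\,}P\wedge E\xrightarrow{\,1\wedge t\,}P\wedge V'\big).$$
In each variable, $B$ preserves zero objects, levelwise pushouts and injections. It also preserves cofibrations:

- For a cofibration in $C$, a new edge $x\wedge e$ has $x$ new. So its endpoint $x\wedge t(e)$ is new or a base point.
- For a cofibration in $D$, a new edge $x\wedge e$ has $e$ new. One endpoint of $e$ is new or a base point, and so is the corresponding endpoint of $x\wedge e$.

Thus $B$ is a binary operation of $\mathrm{Wald}^{\otimes}$.

Let $p_1,p_0:S^0\to S^0$ be the identity and the zero map. Both have the subobject $(*\to S^0)$, with quotient $(S^0\to*)$. So $[p_1]=[p_0]$ in $K_0(C)$. We have $B(p_1,-)=\mathrm{id}_D$, while $f=B(p_0,-)$ replaces $s$ by the zero map.

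Suppose that $K$ extends to an operad map on $\mathrm{Wald}^{\otimes}$. Each object $p\in C$ is a nullary operation, so it gives a point $\kappa(p)\in K(C)$. Compatibility with composition gives
$$K(B)(\kappa(p),-)\simeq K(B(p,-)).$$

Use naturality for the exact functor $\mathrm{Fin}_*\to C$ with $S^0\mapsto p$. It shows that $\kappa(p)$ has class $m[p]$, where $m\in K_0(\mathrm{Fin}_*)=\mathbb Z$ is the class of $\kappa(S^0)$. Hence $\kappa(p_0)$ and $\kappa(p_1)$ lie in the same component, and $K(f)$ is homotopic to the identity.

Since $K(D)$ is a loop space, $f$ then induces the identity on $K_1(D)$. We show that it does not.

### A class in $K_1(D)$

We have $K(D)\simeq\Omega|s_\bullet D|$, where $s_\bullet D$ is the simplicial set of objects of $S_\bullet D$ [Wa85, §1.4]. Its 2-simplices $[G\subset H]$ are cofibrations with a chosen quotient. Define an integral 2-cochain by
$$c[G\subset H]=\#\{e\in E_H:\ s(e)\in V_G\setminus\{*\},\ t(e)\in V'_H\setminus V'_G\}.$$

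*The cochain $c$ is a cocycle.* Consider cofibrations $G_1\subset G_2\subset G_3$. Among the edges of $G_3$ with two non-base endpoints, let $n_{ab}$ count those for which $s(e)$ first appears in $G_a$ and $t(e)$ first appears in $G_b$. The edges counted by $n_{12}$ lie in $G_2$, because $G_2\subset G_3$ is a cofibration. Therefore
$$c[G_1\subset G_2]=n_{12},\qquad c[G_2\subset G_3]=n_{13}+n_{23},$$
$$c[G_1\subset G_3]=n_{12}+n_{13},\qquad c[G_2/G_1\subset G_3/G_1]=n_{23}.$$
The two rows have the same sum, which is the cocycle identity.

Also $f^*c=0$, because $s$ is the zero map in every graph $f(H)$.

*The cocycle $c$ is nonzero on $\pi_2$.* Write graphs as triples $(V,E,V')$, and put
$$a=(S^0,*,*),\qquad b=(*,*,S^0),\qquad \ell=(*,S^0,*).$$
Let $I=(S^0,S^0,S^0)$, with identity maps. Consider the chain
$$\zeta=[a\subset I]+[b\subset I/a]-[b\subset I]-[a\subset I/b]-[a\subset a\vee b]+[b\subset a\vee b].$$
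All six inclusions are cofibrations. Their quotients are $I/a,\ \ell,\ I/b,\ \ell,\ b,\ a$, respectively.

Since $\partial[G\subset H]=[H/G]-[H]+[G]$, the chain $\zeta$ is a cycle. Only its first term contributes to $c$, so $c(\zeta)=1$.

The canonical map from $s_\bullet D$ to the nerve of $\pi_1|s_\bullet D|=K_0(D)$ sends $[G\subset H]$ to the bar symbol $(G\,|\,H/G)$. It sends $\zeta$ to
$$(a|b+\ell)+(b|\ell)-(b|a+\ell)-(a|\ell)-(a|b)+(b|a)=\partial\big((a|b|\ell)-(b|a|\ell)\big).$$
By Hopf's exact sequence $\pi_2X\to H_2X\to H_2(\pi_1X)$, the class of $\zeta$ is the Hurewicz image of some $x\in\pi_2|s_\bullet D|=K_1(D)$.

Now $c(x)=1$ and $c(f_*x)=0$. So $f_*x\neq x$, which is the required contradiction. ∎

**Remark.** The proof of [Ba15, Lemma 2.3] ends by applying additivity to an *objectwise* cofibre sequence of exact functors. Our example shows that such sequences need not split in K-theory. If one instead defines additivity using objectwise cofibrations, as in [Ba15, 0.2], then the example shows that $K$ is not additive. So [Ba15, Theorem 3.13] fails under either reading.

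## 7. Consequences and examples

The extensions of $K$ preserve finite products. This gives the following strengthening of the statement that K-theory preserves algebras over operads.

**Corollary 7.1.** *Let $\mathbb T$ be a category with finite products. Let $X$ be a finite-product-preserving functor from $\mathbb T$ to $\mathrm{Wald}^{\rm poly}$ or $\mathrm{Rex}^{\rm poly}$. Then $KX$ is a model of $\mathbb T$ in spaces, and $\iota X\to KX$ is a map of models.*

So all coherent relations among the operations below pass to K-theory.

**Power operations.** Let $C$ be a commutative algebra in $\mathrm{Wald}^{\square}$. It is a commutative monoid in $\mathrm{Wald}^{\rm poly}$, so its $n$-th power law is coherently $\Sigma_n$-invariant. Give $\mathrm{Fun}(B\Sigma_n,C)$ the objectwise cofibrations. Since $\mathrm{Fil}^k$ commutes with $\mathrm{Fun}(B\Sigma_n,-)$, we get a law $C\to\mathrm{Fun}(B\Sigma_n,C)$. Theorem A gives natural operations
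$$K(C)\to K(\mathrm{Fun}(B\Sigma_n,C)),\qquad[X]\mapsto[X^{\otimes n}],$$
with no additivity or cylinder hypothesis on $C$.

For $C=\mathrm{Fin}_*$, compose with the exact functor that collapses the non-free orbits. This gives maps $QS^0\to Q(B\Sigma_{n+})$ extending "ordered $n$-tuples of distinct elements", the construction behind Segal's operations.

**Symmetric and exterior powers.** Let $C$ be the category of vector bundles on a scheme. The Rees construction identifies $\mathrm{Fil}^kC$ with the $\mathbb N^k$-graded $\mathcal O[\tau_1,\dots,\tau_k]$-modules that are locally finite sums of shifted free modules. In each coordinate, $s$ extends scalars, $u$ and $g$ set the variable to $1$ and $0$, and $z$ takes the degree-zero part. The functors $\mathrm{Sym}^n$ and $\Lambda^n$ commute canonically with these operations, so they are laws of degree $\le n$.

**Unstable norms.** Let $H\le G$ be finite groups, and consider the norm from finite pointed $H$-complexes to finite pointed $G$-complexes. For $J\le G$,
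$$(N_H^GX)^J=\bigwedge_{JgH}X^{H\cap g^{-1}Jg}.$$
Finite colimits are computed on fixed points, so the norm has degree $\le[G:H]$ by Lemma 3.1(2). By Theorem B, these norms act on the Waldhausen K-theory of finite equivariant complexes, coherently with restriction, induction and smash products.

**Theorem B covers functors that do not factor through stabilization.** On finite pointed spaces, the cofibre of the diagonal, $F(X)=\operatorname{cofib}(X\to X\wedge X)$, has degree $\le2$. The spaces $S^1\times S^1$ and $S^1\vee S^1\vee S^2$ are stably equivalent. Their images under $F$ have total reduced Betti numbers $10$ and $12$.

**The degree bound in Theorem A cannot be dropped.** For finite-dimensional vector spaces, the total exterior algebra satisfies Definition 4.1 apart from the weight bound. It takes direct sums to tensor products. An extension of $\iota\to K$ to all such transformations would give a map $\varepsilon:\mathbb Z\to\mathbb Z$ with $\varepsilon(x+y)=\varepsilon(x)\varepsilon(y)$, $\varepsilon(0)=1$ and $\varepsilon(1)=2$. No such map exists.
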